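\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LK}{\mathbf{LK}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Mul}{\mathbf{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Lit}{\mathrm{Lit}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title{Lower Bounds for $\LK$ with Unrestricted Cut\\ and Restricted Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
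The standard lower bounds for fragments of the classical sequent calculus $\LK$ restrict the cut formulas. We show that it is enough to restrict the contracted formulas. With context-splitting rules, every dag-like $\LK$-proof can be transformed, at polynomial cost, into one that uses only subformulas of the end-sequent and of its contracted formulas, and their negations. Consequently, if contraction is limited to bounded depth, the pigeonhole principle requires exponential size, even though cuts are arbitrary.

We also determine where this approach meets the barrier of full $\LK$. Affine logic with contraction on literals needs size $2^{\Omega(n)}$ to refute Tseitin formulas in $n$ variables, provided that each reused sequent has $o(n)$ additive conjunctions. With $n$ additive conjunctions, the same calculus is polynomially equivalent to $\LK$. So is affine logic with a single contraction inference. Finally, in the multiplicative calculus with contraction on literals, size is polynomially equivalent to resolution size, while the number of lines is polynomially equivalent to extended Frege size.
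\end{abstract}

\tableofcontents

\section{Introduction}

Proof complexity asks how long the shortest proofs of a theorem must be. Cook and Reckhow \cite{CR} showed that $\mathrm{NP}\neq\mathrm{coNP}$ exactly when no proof system for classical propositional logic has polynomial-size proofs of all tautologies. No superpolynomial lower bound is known even for the sequent calculus $\LK$, or equivalently for Frege systems.

Two ways of weakening $\LK$ have led to lower bounds. The first limits the formulas that may be cut. Cuts on literals give resolution \cite{Haken,Urquhart}, and cuts of bounded depth give bounded-depth Frege \cite{Ajtai,KPW,PBI}. These systems refute every unsatisfiable CNF, but their lemmas are syntactically simple.

The second way allows arbitrary lemmas and changes the logic. Hrube\v{s} \cite{Hrubes} proved exponential lower bounds for intuitionistic and modal logics, and Je\v{r}\'abek \cite{Jerabek} and Jalali \cite{Jalali} extended them to many other logics. Akbar Tabatabai and Jalali \cite{AJ} reached classical affine logic, which has cut, weakening and an involutive negation, but no contraction; see also \cite{Akbar}. They proposed to approach $\LK$ by restoring contraction in controlled amounts. Their calculi are not classically complete, however, and their hard formulas depend on the constructive behaviour of additive disjunction.

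This leaves two questions. Can enough contraction be restored to refute every unsatisfiable CNF, with cut unrestricted, while lower bounds remain provable? And at what point does the resulting calculus become as strong as $\LK$?

\subsection{Our Contribution}

We answer the first question positively and give matching simulations for the second. Let $\Aff$ be classical affine logic, with multiplicative connectives $*,+$ and additive connectives $\wedge,\vee$. Let $\Mul$ be its multiplicative fragment. Write $\Aff[\calC]$ and $\Mul[\calC]$ for these calculi with contraction on the formulas in a class $\calC$. Cut is always unrestricted, and proofs are dag-like unless stated otherwise. With full contraction, $\Mul$ is the context-splitting presentation of $\LK$. With contraction on the class $\Lit$ of literals, it already refutes every unsatisfiable CNF. Table~\ref{tab:summary} summarizes the results.

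\subsubsection{Restricted Contraction}

Let $\calC$ be a class of multiplicative formulas that contains the literals and is closed under subformulas and negation. Let $\LK(\calC)$ be $\LK$ with \emph{all} formulas restricted to $\calC$. Our main result, Theorem~\ref{thm:main}, shows that
\[
\Mul[\calC]\quad\text{and}\quad\LK(\calC)\quad\text{are polynomially equivalent refutation systems.}
\]
Thus every superpolynomial lower bound for $\LK(\calC)$ survives when the restriction is lifted from all rules except contraction. For example, take the Frege system with the axioms B, C, K, W and double negation. Restrict the axiom
\[
(A\to(A\to B))\to(A\to B)
\]
to formulas $A$ of bounded depth, and restrict nothing else. Then the pigeonhole principle requires exponential size (Corollary~\ref{cor:hilbert}).

The theorem also covers additive connectives. They cost a factor $2^k$, where $k$ is the largest number of occurrences of $\wedge$ in a sequent that is used more than once. We call $k$ the \emph{additive width}.

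\subsubsection{Calculi as Strong as $\LK$}

For Tseitin formulas in $n$ variables, $\Aff[\Lit]$-refutations of additive width $o(n)$ have size $2^{\Omega(n)}$. In contrast, $\Aff[\Lit]$ with additive width $n$ simulates all of $\LK$ on CNFs in $n$ variables. So does $\Aff$ with one contraction inference, on a fixed additive formula of depth two (Theorem~\ref{thm:additive}). The choice of measure is equally important: counting lines in $\Mul[\Lit]$ gives extended Frege (Theorem~\ref{thm:lines}).

We do not prove a lower bound for unrestricted $\LK$. These simulations show that extending our bounds in any of the three directions would do so.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Calculus & Proofs & Measure & Strength on CNFs\\ \hline
$\Aff[\Lit]$ & tree-like & size & tree-like resolution\\
$\Mul[\Lit]$ & dag-like & size & resolution\\
$\Mul[\calC]$ & dag-like & size & $\LK(\calC)$\\
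$\Aff[\calC]$ & additive width $k$ & size & $\LK(\calC)$, up to $2^k$\\ \hline
$\Aff[\Lit]$ & additive width $n$ & size & $\LK$\\
$\Aff$, one contraction & dag-like & size & $\LK$\\
$\Mul[\Lit]$ & dag-like & lines & extended Frege\\ \hline
\end{tabular}
\caption{Summary of results, up to polynomials, for CNFs in $n$ variables. Cut is unrestricted in every calculus of the first column.}
\label{tab:summary}
\end{table}

\subsection{Methods}

\subsubsection{Certificates and Compression}

It has long been known that cut elimination is cheap without contraction \cite{Grishin,Girard}, and that its cost in general depends on the contracted formulas \cite{Gerhardy}. These arguments measure proofs as trees, and the tree-like case of our theorem is close to them. They give no polynomial bound for dags. A lemma containing one contraction can be reused exponentially often, so the usual normal form of a short proof may have exponentially many atomic cuts.

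We therefore attach a small normal form, called a \emph{certificate}, to each sequent. Certificates use two-zone sequents in the style of Andreoli \cite{Andreoli}, and are measured by their slices, as in Girard \cite{Girard}. The new step is \emph{compression}. An atomic cut must divide the remaining formula occurrences between its premises. In a slice, only a few cuts can give something to both premises. Every other cut has a premise that is just a clause, derived by resolution. We move these derivations into one global resolution proof, where they can be shared. The remaining certificate is bounded in terms of the sequent and the number of variables, however the sequent was proved.

This reduces the problem to resolution and bounded-depth Frege, for which we use the known lower bounds.

\subsubsection{Removing Classical Hypotheses}

For the simulations of $\LK$, we first assume instances of excluded middle or contraction and then remove them one at a time, in the spirit of Glivenko's theorem \cite{Glivenko}. Each removal duplicates the remaining hypotheses. With additive connectives, contraction on literals suffices to merge the copies. Without them, we collect the copies by repeated squaring, which needs few lines but very large formulas.

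For comparison, Br\"unnler \cite{Brunnler} showed that atomic contraction does not make the multiplicative sequent calculus complete for tautologies. Br\"unnler and Tiu \cite{BT} recover general contraction in deep inference by adding the medial rule. Our simulations concern refutations and use no such rule.

\section{Preliminaries}

We follow the notation of \cite{AJ} for connectives, and keep formulas in negation normal form:
\[
A::=p\mid\neg p\mid 0\mid 1\mid A*A\mid A+A\mid A\wedge A\mid A\vee A .
\]
Negation is the involution defined by the De Morgan laws for the dual pairs $(0,1)$, $(*,+)$ and $(\wedge,\vee)$. We put $A\to B:=\neg A+B$. A formula is \emph{multiplicative} if it contains neither $\wedge$ nor $\vee$. Its \emph{size} $|A|$ is the number of nodes in its tree, a literal being one node. The \emph{depth} of a multiplicative formula is the largest number of blocks of equal connectives along a branch.

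A class of multiplicative formulas is \emph{closed} if it contains the literals and is closed under subformulas and negation. Examples are $\Lit$ and the class $\calD_d$ of multiplicative formulas of depth at most $d$.

\subsection{Sequent Calculi}

A sequent has the form $\seq\Gamma$, where $\Gamma$ is a finite multiset. We write $|\Gamma|$ for the sum of the sizes of its members, and $\Gamma\seq\Delta$ for $\seq\neg\Gamma,\Delta$. The calculus $\Aff$ is given in Table~\ref{tab:rules}. It is the one-sided form of the calculus $\mathbf{CFL_{ew}}$ of \cite{AJ}. Its restriction to multiplicative formulas is $\Mul$. The calculi $\Aff[\calC]$ and $\Mul[\calC]$ also have the rule
\[
\frac{\seq\Gamma,A,A}{\seq\Gamma,A}\,(c)\qquad\text{for }A\in\calC .
\]

\begin{table}[t]
\[
\seq A,\neg A\ \ (\mathrm{id})\qquad
\seq 1\ \ (1)\qquad
\frac{\seq\Gamma}{\seq\Gamma,A}\,(w)\qquad
\frac{\seq\Gamma,A\quad\seq\Delta,\neg A}{\seq\Gamma,\Delta}\,(\mathrm{cut})
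\]
\[
\frac{\seq\Gamma,A,B}{\seq\Gamma,A+B}\,(+)\qquad
\frac{\seq\Gamma,A\quad\seq\Delta,B}{\seq\Gamma,\Delta,A*B}\,(*)
\]
\[
\frac{\seq\Gamma,A_i}{\seq\Gamma,A_0\vee A_1}\,(\vee)\qquad
\frac{\seq\Gamma,A\quad\seq\Gamma,B}{\seq\Gamma,A\wedge B}\,(\wedge)
\]
\caption{The calculus $\Aff$.}
\label{tab:rules}
\end{table}

We take $\LK$ to be $\Mul$ with unrestricted contraction. Context-sharing and context-splitting rules are interderivable using weakening and contraction, so this is polynomially equivalent to the other usual presentations. For the same reason, replacing $\wedge,\vee$ by $*,+$ turns any $\Aff[\calC]$-derivation into an $\LK$-derivation at polynomial cost. For closed $\calC$, the calculus $\LK(\calC)$ allows only formulas in $\calC$. In particular, the calculi $\LK(\calD_d)$ are bounded-depth Frege systems.

A \emph{derivation} $\pi$ is a sequence of sequents, each with a specified rule and specified earlier premises. Its \emph{size} $|\pi|$ is the sum of $1+|\Gamma|$ over its sequents. Its \emph{number of lines} is defined in the same way, but with each formula counted as one symbol.

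\begin{definition}
A sequent of $\pi$ is \emph{shared} if it is used as a premise at least twice, possibly in the same inference. The derivation is \emph{tree-like} if no sequent is shared. Its \emph{additive width} is the largest number of occurrences of $\wedge$ in a shared sequent, or $0$ if there is no shared sequent.
\end{definition}

Thus all multiplicative derivations and all tree-like derivations have additive width $0$.

\subsection{Refutation Systems and Frege Systems}

A \emph{clause} is a finite set of literals. It is \emph{tautological} if it contains a complementary pair. A \emph{CNF} is a finite set of clauses. A \emph{refutation} of a CNF $F$ is a derivation of the empty sequent that may use the clauses of $F$ as initial sequents. One refutation system \emph{simulates} another if refutations in the second can be replaced by at most polynomially larger refutations in the first. Two systems are \emph{equivalent} if each simulates the other.

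\emph{Resolution} derives $C\cup C'$ from $C\cup\{p\}$ and $C'\cup\{\neg p\}$. We also allow weakening, which does not shorten refutations. The \emph{length} of a resolution derivation is its number of clauses. A resolution step is a cut followed by contractions on literals, so $\Mul[\Lit]$ simulates resolution and is complete for refutations.

\emph{Extended resolution} may also introduce the clauses
\[
\{\neg y,a\},\qquad\{\neg y,b\},\qquad\{y,\neg a,\neg b\}
\]
for a fresh variable $y$ and earlier literals $a,b$. Its minimal refutation length, the minimal size in extended Frege, and the minimal number of lines in $\LK$ are polynomially related, allowing polynomial dependence on the size of $F$ \cite{CR,Krajicek}.

Finally, let $\mathbf{H}$ be the classical Frege system over $\{\to,0\}$ with modus ponens and the axioms
\[
\begin{array}{ll}
(\mathrm B)&(A\to B)\to((C\to A)\to(C\to B)),\\
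(\mathrm C)&(A\to(B\to C))\to(B\to(A\to C)),\\
(\mathrm K)&A\to(B\to A),\\
(\mathrm W)&(A\to(A\to B))\to(A\to B),\\
(\mathrm{dn})&((A\to0)\to0)\to A.
\end{array}
\]
We read its formulas as multiplicative formulas through the definition of $\to$. The system $\mathbf H_d$ is $\mathbf H$ with (W) restricted to $A\in\calD_d$. A refutation derives $0$ from the clauses, written as $\bar\ell_1\to(\cdots\to(\bar\ell_r\to0))$. Here $\bar\ell$ is $p\to0$ if $\ell=p$, and is $p$ if $\ell=\neg p$.

\section{Tseitin and Pigeonhole Formulas}

We use two standard families of hard CNFs. A Tseitin formula \cite{Tseitin} has a variable for each edge of a graph. It prescribes the parity of the edges at each vertex, with the prescribed parities having odd sum.

\begin{theorem}[\cite{Urquhart}]\label{thm:tseitin}
There are $\varepsilon>0$ and, for infinitely many $n$, Tseitin formulas $T_n$ with $n$ variables and size $O(n)$ such that every resolution refutation of $T_n$ has length at least $2^{\varepsilon n}$. They have $\LK$-refutations of size $n^{O(1)}$.
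\end{theorem}

The CNF $\PHP_n$ consists of the clauses $\{p_{i,1},\dots,p_{i,n}\}$ for $i\le n+1$, and $\{\neg p_{i,j},\neg p_{i',j}\}$ for $i<i'\le n+1$ and $j\le n$.

\begin{theorem}[\cite{KPW,PBI,Buss}]\label{thm:php}
For every $d$ there is $\varepsilon_d>0$ such that, for all large $n$, every $\LK(\calD_d)$-refutation of $\PHP_n$ has size at least $2^{n^{\varepsilon_d}}$. There are $\LK$-refutations of $\PHP_n$ of size $n^{O(1)}$.
\end{theorem}

\section{Restricted Contraction}

This section proves the main theorem. We first treat contraction on literals, using certificates and their compression. We then reduce contraction on other multiplicative formulas to this case.

\subsection{Certificates}

Fix a set of $v$ variables, over which all formulas will be taken. A \emph{zoned sequent} is a pair $\rho;\Gamma$. Its \emph{zone} $\rho$ is a clause, and its \emph{linear part} $\Gamma$ is a multiset of formulas. It stands for $\seq\rho,\Gamma$, with the literals of $\rho$ available any number of times.

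\begin{definition}
Let $R$ be a set of clauses. An \emph{$R$-certificate} is a finite tree of zoned sequents. Its leaves are of two kinds:
\begin{itemize}
\item[(ax)] $\rho;\Gamma$, where $\rho$ is tautological or includes a clause of $R$;
\item[(1)] $\rho;\Gamma,1$.
\end{itemize}
Its inner nodes follow the rules
\[
\frac{\rho\cup\{\ell\};\Gamma}{\rho;\Gamma,\ell}\,(\mathrm{store})
\qquad
\frac{\rho\cup\{p\};\Gamma\qquad\rho\cup\{\neg p\};\Delta}{\rho;\Gamma,\Delta}\,(\mathrm{split})
\]
and the rules $(+),(*),(\vee),(\wedge)$. The last four act on the linear part and have the same zone in their premises and conclusion.

The \emph{weight} $\wt D$ of a certificate $D$ is $1$ for a leaf. At $(\wedge)$ it is one plus the \emph{maximum} of the weights of the premises. At every other rule it is one plus their sum.
\end{definition}

A \emph{slice} is obtained by keeping one premise of each $(\wedge)$. The weight is therefore the largest number of nodes in a slice. An $R$-certificate remains a certificate when $R$ grows. In the next two lemmas $R$ is fixed.

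\begin{lemma}\label{lem:basic}
Let $D$ be a certificate of $\rho;\Gamma$.
\begin{itemize}
\item[(a)] For all $\rho'\supseteq\rho$ and all $\Delta$, there is a certificate of $\rho';\Gamma,\Delta$ with the same weight and the same number of nodes as $D$.
\item[(b)] If $\Gamma=\Gamma',\ell$ for a literal $\ell$, then $\rho\cup\{\ell\};\Gamma'$ has a certificate of weight at most $\wt D$.
\item[(c)] If $\Gamma$ has at most $k$ occurrences of $\wedge$, then $D$ has at most $2^k\wt D$ nodes.
\end{itemize}
Moreover, every $\rho;A,\neg A$ has a certificate of weight at most $3|A|$.
\end{lemma}

\begin{proof}
For (a), add $\rho'$ to every zone. Pass $\Delta$ upwards from the root, to both premises of $(\wedge)$ and to the first premise of any other rule. Leaves remain leaves.

For (b), add $\ell$ to every zone and erase the ancestors of the displayed occurrence. Each (store) that introduced it becomes a repetition and is deleted.

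For (c), use induction on $D$. No premise has more occurrences of $\wedge$ than its conclusion, which settles every rule except $(\wedge)$. The premises $D_1,D_2$ of $(\wedge)$ have at most $k-1$ occurrences. Hence the number of nodes is at most $1+2\cdot2^{k-1}\max_i\wt{D_i}\le2^k\wt D$.

The last claim follows by induction on $A$. A literal needs two applications of (store) and a leaf (ax). A constant needs a leaf (1). A multiplicative connective adds $(*)$ and $(+)$. An additive connective adds $(\wedge)$, with one $(\vee)$ above each premise.
\end{proof}

Certificates are closed under cuts on arbitrary formulas, with no increase in total weight.

\begin{lemma}[Cut]\label{lem:cut}
If $D$ certifies $\rho;\Gamma,A$ and $E$ certifies $\rho;\Delta,\neg A$, then $\rho;\Gamma,\Delta$ has a certificate of weight at most $\wt D+\wt E$.
\end{lemma}

\begin{proof}
This is an induction on $\wt D+\wt E$, given in Section~\ref{sec:details}.
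\end{proof}

\subsection{Compression and Feasible Simulation}

Along a dag, Lemma~\ref{lem:cut} still allows the weight to double at every step. The next lemma resets the weight by enlarging $R$.

Call a certificate \emph{regular} if, at each (split) on $p$, neither $p$ nor $\neg p$ belongs to the zone of the conclusion. Every certificate can be made regular without increasing its weight. Indeed, suppose that $p\in\rho$ at some (split); the case $\neg p\in\rho$ is symmetric. The first premise is then $\rho;\Gamma$. By Lemma~\ref{lem:basic}(a), its certificate can replace the entire subtree for $\rho;\Gamma,\Delta$. Each replacement decreases the number of nodes, so the process ends.

\begin{lemma}[Compression]\label{lem:compress}
Let $D$ be an $R$-certificate of $\emptyset;\Gamma$, where $|\Gamma|=w$ and $\Gamma$ has at most $k$ occurrences of $\wedge$. There is a set $R'\supseteq R$, obtained from $R$ by at most $2^k\wt D$ resolution and weakening steps, such that $\emptyset;\Gamma$ has an $R'$-certificate of weight at most
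\[
\max\{1,\ 2w(w+v)\}.
\]
If $\Gamma$ is empty, then $R'$ contains the empty clause.
\end{lemma}

\begin{proof}
Assume that $D$ is regular. Call a node \emph{live} if its linear part is nonempty, and \emph{spent} otherwise. A spent node is either a leaf (ax) or the conclusion of a (split) with two spent premises.

Let $R'$ consist of $R$ and all non-tautological zones of spent nodes. Consider such a zone $\rho$. At a leaf, $\rho$ is a weakening of a clause of $R$. At a (split), it is the resolvent of $\rho\cup\{p\}$ and $\rho\cup\{\neg p\}$, which are non-tautological by regularity. Thus $R'$ is derived with at most one step per node. By Lemma~\ref{lem:basic}(c), there are at most $2^k\wt D$ steps.

Every spent node is now an instance of (ax) for $R'$. Delete everything above the spent nodes, and call the result $D'$. If $w=0$, then the root is spent, its empty zone belongs to $R'$, and $\wt{D'}=1$.

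Suppose $w\ge1$, and fix a slice of $D'$. In this slice, the sizes of the linear parts of the children of a node sum to at most the size of its own linear part. The inequality is strict at every rule except (split). Therefore the live nodes form a rooted subtree with at most $w$ leaves.

Along a branch of this subtree there are at most $w-1$ steps other than (split). There are at most $v$ steps (split), because zones only grow upwards and $D'$ is regular. Each branch thus has at most $w+v$ nodes, and the slice has at most $w(w+v)$ live nodes.

Finally, every spent node of $D'$ has a live parent, and a live node has at most one spent child. Hence the slice has at most $2w(w+v)$ nodes.
\end{proof}

The bound on the new weight does not depend on $\wt D$. This is what allows us to process a dag.

\begin{theorem}\label{thm:literal}
If a CNF $F$ has an $\Aff[\Lit]$-refutation of size $S$ and additive width $k$, then it has a resolution refutation of length $O(2^kS^4)$. If the given refutation is tree-like, then $F$ has a tree-like resolution refutation of length $O(S)$.
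\end{theorem}

\begin{proof}
Let the sequents of the refutation be $\seq\Gamma_1,\dots,\seq\Gamma_m$, and work over the variables occurring in them. Then $m$, $v$ and all $|\Gamma_i|$ are at most $S$. We maintain a growing set $R$ of clauses derived from $F$, starting with the clauses of $F$ used in the refutation. For each $i$ in turn, we build an $R$-certificate $D_i$ of $\emptyset;\Gamma_i$.
\begin{itemize}
\item For an initial clause, store its literals and use (ax).
\item For (id) and $(w)$, use Lemma~\ref{lem:basic}.
\item For (1) or a rule for a connective, use the same rule on certificates.
\item For (cut), use Lemma~\ref{lem:cut}.
\item For a contraction on $\ell$, apply Lemma~\ref{lem:basic}(b) to both occurrences and then apply (store) once.
\end{itemize}
In each case,
\begin{equation}\label{eq:weight}
\wt{D_i}\ \le\ 2(1+|\Gamma_i|)+\sum_{j}\wt{D_j},
\end{equation}
where $j$ ranges over the premises, with multiplicity. If the $i$-th sequent is shared or is the last one, we immediately apply Lemma~\ref{lem:compress}, updating both $R$ and $D_i$. Thus the certificate kept for a shared sequent has weight at most $4S^2$.

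We bound the weight of $D_i$ before compression. Unfold \eqref{eq:weight} through all premises that are not shared. Each such sequent is used only once, so it appears at most once in the unfolding. The terms $2(1+|\Gamma_j|)$ therefore sum to at most $2S$. There remain at most $2S$ references to shared sequents. Hence
\[
\wt{D_i}\le2S+2S\cdot4S^2\le10S^3 .
\]
There are at most $S$ compressions, each taking at most $10\cdot2^kS^3$ steps. The last one derives the empty clause. This proves the first claim.

For a tree-like refutation, omit compression. Then \eqref{eq:weight} gives an $F$-certificate of $\emptyset;\emptyset$ of weight at most $2S$. Make it regular. All its nodes are spent, so it has at most $2S$ nodes, and its zones form a tree-like resolution refutation from weakenings of clauses of $F$.
\end{proof}

\subsection{The Main Theorem and Lower Bounds}

To handle larger contracted formulas, we name their subformulas by variables, following Tseitin \cite{Tseitin}. The cut formulas need no names.

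\begin{theorem}[Main Theorem]\label{thm:main}
Let $\calC$ be a closed class. If a CNF $F$ has an $\Aff[\calC]$-refutation of size $S$ and additive width $k$, then it has an $\LK(\calC)$-refutation of size $2^kS^{O(1)}$, with constants independent of $\calC$. In particular, $\Mul[\calC]$ and $\LK(\calC)$ are equivalent.
\end{theorem}

\begin{proof}
Let $\calS\subseteq\calC$ be the closure of the set of contracted formulas under subformulas and negation. It has $O(S)$ members. Assign a literal $[A]$ to each $A\in\calS$ as follows. Put $[\ell]=\ell$ for literals, take fresh variables for $[1]$ and for each $[B*C]$, and put $[\neg A]=\neg[A]$. Let $\Def$ contain the clause $\{[1]\}$ if $1\in\calS$, and the clauses
\[
\{\neg[A],[B]\},\qquad\{\neg[A],[C]\},\qquad\{[A],\neg[B],\neg[C]\}
\]
for each $A=B*C$ in $\calS$.

We derive
\begin{equation}\label{eq:name}
\seq\neg[A],A\qquad(A\in\calS)
\end{equation}
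from $\Def$ in $\Mul[\Lit]$, with $O(1)$ inferences for each $A$. Literals use (id), and constants use weakening of $\seq1$ or $\seq[1]$. For $A=B*C$, cuts with the first two clauses give $\seq\neg[A],B$ and $\seq\neg[A],C$. Apply $(*)$ and contract $\neg[A]$. For $A=B+C$, the third clause for $\neg A$ gives $\seq\neg[A],[B],[C]$. Apply two cuts and $(+)$.

Now replace each contraction on $A$ by the steps
\[
\seq\Gamma,A,A\quad\leadsto\quad\seq\Gamma,[A],[A]\quad\leadsto\quad\seq\Gamma,[A]\quad\leadsto\quad\seq\Gamma,A .
\]
The first and last steps are cuts with \eqref{eq:name}, for $\neg A$ and for $A$ respectively. We obtain an $\Aff[\Lit]$-refutation of $F\cup\Def$ of size $O(S^2)$. All new shared sequents are multiplicative, so the additive width is at most $k$. By Theorem~\ref{thm:literal}, $F\cup\Def$ has a resolution refutation of length $O(2^kS^8)$ in $O(S)$ variables.

Substitute $A$ for $[A]$ throughout this refutation. Each clause becomes a sequent of size $O(S^2)$ whose formulas lie in $\calC$. The clauses of $F$ are unchanged. The clauses of $\Def$ have $\LK(\calC)$-proofs with $O(1)$ inferences. Each resolution or weakening step is simulated by at most one cut and $O(S)$ structural inferences. This gives the required refutation.

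The last assertion follows because multiplicative derivations have $k=0$ and $\LK(\calC)$ is a subsystem of $\Mul[\calC]$.
\end{proof}

The same argument gives a feasible cut-elimination theorem for arbitrary end-sequents.

\begin{corollary}\label{cor:haupt}
For every dag-like $\LK$-proof $\pi$ of $\seq\Gamma$, there is an $\LK$-proof of $\seq\Gamma$ of size $|\pi|^{O(1)}$ in which every formula is, up to negation, a subformula of a member of $\Gamma$ or of a formula contracted in $\pi$.
\end{corollary}

\begin{proof}
In the preceding proof, include the members of $\Gamma$ when forming $\calS$, and let $F$ consist of the clauses $\{\neg[A]\}$ for $A\in\Gamma$. Together with \eqref{eq:name}, these give $\seq\neg A$ for each $A\in\Gamma$. Hence $\pi$ extends to a refutation of $F\cup\Def$, and we obtain a resolution refutation of polynomial length as before. After substitution, add $\Gamma$ to the sequent for each clause, contracting its two copies after every cut. The clauses of $F$ become $\seq\neg A,\Gamma$, which follow from (id) by weakening.
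\end{proof}

We can now state the lower bounds. Both families have polynomial-size $\LK$-refutations, so these are also separations from $\LK$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(i)] There is $\delta>0$ such that every $\Aff[\Lit]$-refutation of $T_n$ of additive width at most $\delta n$ has size $2^{\Omega(n)}$.
\item[(ii)] For every $d$ there is $\delta>0$ such that, for all large $n$, every $\Aff[\calD_d]$-refutation of $\PHP_n$ of additive width at most $n^\delta$ has size at least $2^{n^\delta}$.
\end{itemize}
In particular, these bounds hold for all refutations in $\Mul[\Lit]$ and $\Mul[\calD_d]$, respectively.
\end{theorem}

\begin{proof}
Let $S$ be the size and $k$ the additive width. For (i), Theorems~\ref{thm:tseitin} and~\ref{thm:literal} give $2^{\varepsilon n}\le O(2^kS^4)$; take $\delta=\varepsilon/2$. For (ii), Theorems~\ref{thm:php} and~\ref{thm:main} give $2^{n^{\varepsilon_d}}\le2^kS^{O(1)}$; take $\delta=\varepsilon_d/2$.
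\end{proof}

\begin{corollary}\label{cor:hilbert}
For every fixed $d$, every $\mathbf H_d$-refutation of $\PHP_n$ has size $2^{n^{\Omega(1)}}$.
\end{corollary}

\begin{proof}
Every instance of (B), (C), (K) and (dn) has an $\Mul$-proof with $O(1)$ inferences. For (W), derive $\seq A*(A*\neg B),\neg A,\neg A,B$ from identities, contract $\neg A\in\calD_d$, and apply $(+)$ twice. Modus ponens is simulated by two cuts with $\seq A*\neg B,\neg A,B$. The formula representing a clause follows from that clause by $(1)$, $(*)$, $(w)$ and $(+)$. A final cut of $\seq0$ with $\seq1$ gives the empty sequent. Thus $\Mul[\calD_d]$ simulates $\mathbf H_d$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\begin{remark}
Akbar Tabatabai and Jalali \cite{AJ} show that cut without contraction can give an exponential speed-up over cut-free $\LK$. Their sequents contain additive instances of excluded middle as hypotheses. Corollary~\ref{cor:haupt} concerns the multiplicative language, so the two results are compatible.
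\end{remark}

\section{Calculi as Strong as $\LK$}

Theorem~\ref{thm:lower} bounds the additive width, allows contraction only on multiplicative formulas, and measures size. This section shows that small departures from this setting already give $\LK$ or extended Frege.

\subsection{Additive Connectives}

Put $E(A):=A\vee\neg A$ and $N(A):=\neg E(A)=\neg A\wedge A$.

\begin{lemma}\label{lem:em}
The following sequents have tree-like $\Aff$-proofs with $O(1)$ inferences:
\begin{itemize}
\item[(a)] $\seq E(A),A$ and $\seq E(A),\neg A$;
\item[(b)] $\seq E(1)$, $\ \seq N(A),E(\neg A)$, and $\seq N(B),N(C),E(B*C)$;
\item[(c)] $\seq N(A),\neg A*\neg A,A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) uses (id) and $(\vee)$. The first sequent of (b) follows from (1), and the second from (a) by $(\wedge)$. For the third, the rule $(\wedge)$ reduces the task to $\seq B',C',E(B*C)$, where $B'\in\{B,\neg B\}$ and $C'\in\{C,\neg C\}$. If $B'=\neg B$ and $C'=\neg C$, prove the disjunct $B*C$. Otherwise prove $\neg B+\neg C$ by identity and weakening. For (c), apply $(\wedge)$ to $\seq\neg A,\neg A*\neg A,A$ and $\seq A,\neg A*\neg A,A$. The former is a weakened identity, and the latter follows from two identities by $(*)$.
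\end{proof}

By (b), excluded middle passes from variables to all multiplicative formulas. By (c), it gives contraction: from $\seq\Gamma,A,A$, the rule $(+)$ and a cut yield $\seq\Gamma,A,N(A)$.

\begin{theorem}\label{thm:additive}
Let $F$ be a CNF in $n\ge1$ variables with an $\LK$-refutation of size $S$. Then $F$ has refutations of size $(S+n)^{O(1)}$ of both of the following kinds:
\begin{itemize}
\item[(i)] an $\Aff[\Lit]$-refutation of additive width at most $n$;
\item[(ii)] a refutation using the rules of $\Aff$ and just one contraction inference.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi$ be the given refutation. By substituting $1$ for any other variable, assume that it contains only the variables $p_1,\dots,p_n$ of $F$. Write $E_i=E(p_i)$ and $N_i=N(p_i)$, and let $\calN$ be the multiset $N_1,\dots,N_n$.

For (i), we first derive contraction on $N_i$. Lemma~\ref{lem:em}(a), the rule $(*)$ and contraction on literals give $\seq E_i*E_i,\neg p_i$ and $\seq E_i*E_i,p_i$. Hence
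\[
\seq E_i*E_i,\,N_i .
\]
From $\seq\Gamma,N_i,N_i$ we can now infer $\seq\Gamma,N_i$, using $(+)$ and a cut with this sequent. Thus two copies of $\calN$ can be merged with $O(n)$ inferences.

For each variable, $\seq\calN,E_i$ is a weakened identity. By Lemma~\ref{lem:em}(b) and merging, we derive $\seq\calN,E(A)$ for all subformulas $A$ of $\pi$ and their negations. Next derive $\seq\calN,\Gamma$ for each sequent $\seq\Gamma$ of $\pi$. Initial sequents are weakened, and the copies of $\calN$ are merged after binary rules. A contraction on $A$ is replaced by Lemma~\ref{lem:em}(c), a cut with $\seq\calN,E(A)$, and merging. At the end we have $\seq\calN$.

It remains to remove the $N_i$. From $\seq N_i,\dots,N_n$, cuts with Lemma~\ref{lem:em}(a) give
\[
\seq p_i,N_{i+1},\dots,N_n\qquad\text{and}\qquad\seq\neg p_i,N_{i+1},\dots,N_n .
\]
Cut on $p_i$ and merge the duplicates. After $n$ rounds we have the empty sequent. The only sequents that need to be shared are those of the forms $\seq\calN,E(A)$, $\ \seq\calN,\Gamma$ and $\seq N_i,\dots,N_n$. Each has at most $n$ occurrences of $\wedge$.

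For (ii), put $Z_1=E_1$, $Z_j=Z_{j-1}\wedge E_j$ and $Z=Z_n$. Write $a\cdot X$ for $a$ copies of $X$ in a sequent. We derive $\seq(j+1)\cdot Z_j$ in $\Aff$, by induction on $j$. The sequents $\seq E_j,E_j$ follow from Lemma~\ref{lem:em}(a) by $(\vee)$, which covers $j=1$. For the induction step, derive all sequents
\[
\seq a\cdot Z_{j-1},\ b\cdot E_j,\ c\cdot Z_j\qquad(a+b+c=j+1)
\]
by induction on $c$. If $c=0$, then $a\ge j$ or $b\ge2$, and weakening suffices. The sequent for $(a,b,c+1)$ follows by $(\wedge)$ from those for $(a+1,b,c)$ and $(a,b+1,c)$. There are $O(j^2)$ triples, so the whole derivation has polynomial size.

Now derive $\seq Z,Z,\neg Z*\neg Z$ from identities, and use the one contraction to obtain
\[
\seq Z,\neg Z*\neg Z .
\]
By $(+)$ and repeated cuts with this sequent, $\seq(n+1)\cdot Z$ yields $\seq Z$. Hence we obtain every $\seq E_i$. Lemma~\ref{lem:em}(b) then gives $\seq E(A)$ for every formula $A$ of $\pi$, and Lemma~\ref{lem:em}(c) replaces all contractions of $\pi$.
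\end{proof}

Since $\LK$ simulates both calculi, a superpolynomial lower bound for either is equivalent to one for $\LK$. Also, Theorems~\ref{thm:tseitin} and~\ref{thm:additive} show that the bound on additive width in Theorem~\ref{thm:lower}(i) is optimal up to the constant $\delta$.

\subsection{The Number of Lines}

In the multiplicative calculus, the hypotheses duplicated by each case distinction cannot be merged cheaply. They can still be collected into one large formula.

\begin{theorem}\label{thm:lines}
If a CNF in $n\geq 1$ variables has an extended resolution refutation of length $L$, then it has an $\Mul[\Lit]$-refutation with $(L+n)^{O(1)}$ lines. Consequently, the minimal number of lines in $\Mul[\Lit]$ is polynomially related to the minimal size in extended Frege, allowing polynomial dependence on the size of the CNF.
\end{theorem}

\begin{proof}
The simulation is given in Section~\ref{sec:details}. The converse bound holds because $\Mul[\Lit]$ is a subsystem of $\LK$.
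\end{proof}

In particular, $T_n$ has $\Mul[\Lit]$-refutations with polynomially many lines, although all its $\Mul[\Lit]$-refutations have size $2^{\Omega(n)}$.

\section{Conclusion and Future Work}

For context-splitting $\LK$, restricting contraction to a closed class has the same effect, up to a polynomial, as restricting every formula to that class. This gives exponential lower bounds on standard CNFs for complete, dag-like refutation systems with arbitrary cuts.

The results also locate the barrier for the approach proposed in \cite{AJ}. In the multiplicative language, allowing contraction on larger closed classes reproduces the usual hierarchy of restricted Frege systems. With unrestricted additive connectives, contraction on literals, or a single contraction inference, already gives $\LK$.

A natural next question is whether additional axiom schemes can give useful intermediate systems. Is there a multiplicative scheme whose addition to $\Mul[\Lit]$ gives short refutations of the pigeonhole principle, while certificates can still be compressed into a system with known lower bounds? We also leave open whether a single contraction on a multiplicative formula suffices to simulate $\LK$ over $\Mul$.

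\section{Detailed Proofs}\label{sec:details}

We give the two proofs postponed above.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We are given certificates $D$ of $\rho;\Gamma,A$ and $E$ of $\rho;\Delta,\neg A$. We construct a certificate of $\rho;\Gamma,\Delta$ of weight at most $\wt D+\wt E$, by induction on this sum. Call a displayed occurrence \emph{principal} if it is introduced by the last rule, counting (1) and (store) as introductions.

Suppose first that $A$ is not principal in $D$; the case of $\neg A$ in $E$ is symmetric. If $D$ is a leaf, then $\rho;\Gamma,\Delta$ is a leaf for the same reason. Otherwise the occurrence of $A$ comes from exactly one premise, or from both if the last rule is $(\wedge)$. Let $D'$ be the certificate of such a premise, with zone $\rho'\supseteq\rho$. Enlarge the zone of $E$ to $\rho'$ by Lemma~\ref{lem:basic}(a). The induction hypothesis replaces $A$ by $\Delta$ in the conclusion of $D'$, with weight at most $\wt{D'}+\wt E$. Now reapply the last rule. The weight has increased by at most $\wt E$. This includes the case $(\wedge)$, where the weight uses a maximum.

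Suppose next that both occurrences are principal. No rule introduces $0$, so $A$ is not a constant. Up to symmetry, there are three cases.

$\bullet$ $A$ is a literal $\ell$. Both certificates end with (store), with premises $\rho\cup\{\ell\};\Gamma$ and $\rho\cup\{\neg\ell\};\Delta$. One (split) gives the conclusion, with weight $\wt D+\wt E-1$.

$\bullet$ $A=B*C$. The premises of $D$ have certificates $D_1$ of $\rho;\Gamma_1,B$ and $D_2$ of $\rho;\Gamma_2,C$, where $\Gamma=\Gamma_1,\Gamma_2$. The premise of $E$ has a certificate $E_1$ of $\rho;\Delta,\neg B,\neg C$. The induction hypothesis for $D_1,E_1$ gives a certificate $E'$ of $\rho;\Gamma_1,\Delta,\neg C$ with $\wt{E'}\le\wt{D_1}+\wt{E_1}$. Since
\[
\wt{D_2}+\wt{E'}\le\wt D+\wt E-2,
\]
the induction hypothesis applies again to $D_2,E'$ and gives the conclusion.

$\bullet$ $A=B_0\wedge B_1$. The premise of $E$ is $\rho;\Delta,\neg B_i$ for some $i$. Apply the induction hypothesis to it and to the premise $\rho;\Gamma,B_i$ of $D$.
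\end{proof}

\begin{proof}[Proof of the simulation in Theorem~\ref{thm:lines}]
Take an extended resolution refutation of $F$ of length $L$, without weakening. Let its extension variables be $y_1,\dots,y_t$, where $t\le L$. Successively substitute for $y_j$ its defining formula $A_j=B_j*C_j$. Each of $B_j,C_j$ is a literal in the original variables, or is $A_i$ or $\neg A_i$ for some $i<j$. The extension clauses become provable with $O(1)$ inferences. We obtain an $\LK$-refutation
\[
\seq\Gamma_1,\ \dots,\ \seq\Gamma_m
\]
with $(L+n)^{O(1)}$ lines, in which every contracted formula is a literal, some $A_j$, or some $\neg A_j$.

Put $W(X):=X\to X*X$. Let $H_0$ be the $*$-product of $W(\ell)$ over the $2n$ original literals, and put
\[
H_j:=H_{j-1}*\big(W(A_j)*W(\neg A_j)\big).
\]
Define repeated squares by $X^{[0]}:=X$ and $X^{[r+1]}:=X^{[r]}*X^{[r]}$. By weakening, $H_j$ implies each of its factors $W(X)$ with $O(n+j)$ inferences. Likewise, $X^{[r]}\seq X^{[r']}$ has a proof with $O(r+1)$ inferences for $r'\le r$. All derivations below are in $\Mul[\Lit]$, from the clauses of $F$.

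\medskip\noindent\emph{Step 1: making contraction a hypothesis.}
We derive $H_t^{[i]}\seq\Gamma_i$ by induction on $i$. For initial sequents, use weakening. Otherwise, first raise the antecedent of each premise to $H_t^{[i-1]}$. A binary rule produces two copies of this formula, which combine into $H_t^{[i]}$. For a unary rule other than contraction, add the second copy by weakening. For a contraction on $X$, use the second copy to obtain $W(\neg X)$, and apply the $\Mul$-provable sequent
\[
W(\neg X),\ X+X\seq X .
\]
As $\Gamma_m$ is empty, we arrive at $H_t^{[m]}\seq{}$.

\medskip\noindent\emph{Step 2: removing one pair of hypotheses.}
From $H_j^{[r]}\seq{}$, where $j\ge1$, we derive $H_{j-1}^{[r+4]}\seq{}$ with $O(n+j+r)$ further inferences. Write $A=B*C$ for $A_j=B_j*C_j$, and let $P\in\{B,\neg B\}$. The following sequents have $\Mul$-proofs with $O(1)$ inferences:
\[
\begin{array}{ll}
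W(B),W(C)\seq W(A),\qquad&W(P),P\seq P*P,\\[2pt]
\neg B\seq W(\neg A),&B,W(\neg C)\seq W(\neg A).
\end{array}
\]
For the first, duplicate $B$ and $C$ by the two hypotheses and regroup. The second is modus ponens. For the third, $\neg B\seq\neg A$ supplies the extra copy of $\neg A$. For the fourth, use $B,\neg A\seq\neg C$, duplicate $\neg C$, and apply $\neg C\seq\neg A$ to both copies.

These sequents give, for either choice of $P$,
\begin{equation}\label{eq:base}
H_{j-1}^{[3]},\,P\seq H_j*P .
\end{equation}
Indeed, the antecedent supplies eight copies of $H_{j-1}$. Keep one, use four to obtain $W(B)$, $W(C)$, $W(\neg C)$ and $W(P)$, and discard the rest. Duplicate $P$ by $W(P)$. One copy of $P$ is used to prove $W(\neg A)$, and the other is kept in the conclusion.

Any derived sequent $Q,P\seq X*P$ yields
\[
Q*Q,\,P\seq(X*X)*P
\]
with $O(1)$ further inferences. To see this, use it once to obtain $Q,X*P\seq(X*X)*P$, and then cut with it on $X*P$. Applying this step $r$ times to \eqref{eq:base} gives
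\[
H_{j-1}^{[r+3]},\,P\seq H_j^{[r]}*P .
\]
By assumption and weakening, $H_j^{[r]}*P\seq{}$. Hence $H_{j-1}^{[r+3]},P\seq{}$, both for $P=B$ and for $P=\neg B$. A cut on $B$ leaves two copies of $H_{j-1}^{[r+3]}$, and therefore gives $H_{j-1}^{[r+4]}\seq{}$.

\medskip\noindent\emph{Step 3: using contraction on literals.}
After $t$ applications of Step 2 we have $H_0^{[m+4t]}\seq{}$. Each $\seq W(\ell)$ has a proof with one contraction on $\neg\ell$, so $\seq H_0$ is derivable. A further $m+4t$ applications of $(*)$, each using the previous sequent twice, give $\seq H_0^{[m+4t]}$. One cut completes the refutation.

There are polynomially many sequents, each containing polynomially many formulas. Hence the number of lines is $(L+n)^{O(1)}$.
\end{proof}

\end{document}
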